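\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ppart}[1]{\par\smallskip\noindent\emph{#1.}\ }
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Anonymous Heterogeneous Detection: Exact Asymptotics, General Alphabets, and Arbitrarily Many Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

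\begin{abstract}
A fusion center receives one observation from each of $n$ sensors. The sensors form $K$ groups with different distributions, and the center does not know which observation came from which group. Chen and Wang found the type-II error exponent $D$ of this problem for finite alphabets and fixed $K$. We determine the optimal error probability itself.
First, under regularity conditions that allow general alphabets and any $K\le n$, we show that its negative logarithm is $nD+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\frac12\log n+O(1)$, and that a test which adds up one score per observation attains this. We also find the constant term, in the lattice and non-lattice cases, which gives the error probability up to a factor $1+o(1)$.
Second, for fixed groups with positive proportions, we find the exponent with no assumption on the alphabet or the distributions, and identify the range of $\epsilon$ in which the strong converse holds.
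Finally, we prove sharp single-letter bounds on the Chernoff coefficient that hold for every $n$ and all distributions. They yield the Bayesian exponent in the optimal range $K=o(n)$.
\end{abstract}

\section{Introduction}

A large sensor network may drop the identities of its sensors, either to save communication or to protect privacy. This is harmless when the sensors are statistically identical. When they are not, the fusion center must test between two unknown permutations of product distributions.

Chen and Wang \cite{CW} formulated this problem. A fraction $\alpha_k$ of the sensors follows $P_k$ under $\mathcal H_0$ and $Q_k$ under $\mathcal H_1$, for $k=1,\dots,K$. They showed that the likelihood ratio test between the two uniform mixtures over labelings is optimal. For a finite alphabet and fixed $K$, their main asymptotic theorem gives the exponent of the optimal type-II error probability $\beta_n(\epsilon)$ as
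\begin{equation}\label{eq:D}
D=D_\alpha=\inf\Big\{\sum_k\alpha_kD(U_k\|Q_k):\ \sum_k\alpha_kU_k=\sum_k\alpha_kP_k\Big\}.
\end{equation}
This specifies $\beta_n(\epsilon)$ up to a factor $e^{o(n)}$. The obstacle to a finer analysis is that the optimal statistic is a ratio of two permanents, so it is not a sum of independent terms.

This paper makes three contributions. First, we find $\beta_n(\epsilon)$ up to a factor $1+o(1)$ (Theorem~\ref{thm:exact}). The alphabet may be continuous and every sensor may have its own distributions. After a change of measure, the log-likelihood ratio becomes a sum of independent scores plus a correction of constant order. The correction behaves like the log-likelihood ratio of two Gaussian vectors with different covariances. The main difficulty is that this approximation is needed on events of probability $n^{-1/2}$. We obtain it there by writing the permanent as the image of a square-integrable function under a noise operator.

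Second, for fixed groups we remove all assumptions on the distributions from the first-order result (Theorem~\ref{thm:exponent}). There is an explicit level $\epsilon_n^*$, given by a matching condition. The exponent is \eqref{eq:D} below that level, and the error probability is zero above it. The level can stay bounded away from $0$ and $1$, even for binary observations. Hence the independence of the exponent from $\epsilon$, as stated in \cite{CW}, needs a support condition.

Finally, we show that the Chernoff coefficient of the two mixtures always agrees with a single-letter expression up to the factor $\binom{n}{n_1,\dots,n_K}\prod_k\alpha_k^{n_k}$, and that this factor is best possible (Theorem~\ref{thm:sharp}). The Bayesian exponent for $K=o(n)$ follows (Theorem~\ref{thm:chernoff}).

\subsection*{Related Works}

The closest work besides \cite{CW} is that of Marano and Willett \cite{MW}. They obtain the trade-off between the two exponents for general sequences of strictly positive distributions on a finite alphabet, assuming a smooth limiting cumulant generating function. Both papers are first-order. An extension of the Sanov-type lemma of \cite{CW} to Polish alphabets is announced there without proof. Sun et al.\ \cite{SZ} study the change-detection version of the problem, and Shvets \cite{Sh} analyzes shuffled finite-alphabet experiments that differ in one user. For labeled observations, exact asymptotics go back to Strassen \cite{St}; see \cite{Mo} for non-identical distributions.

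Han and Niles-Weed \cite{HN} and Liang and Han \cite{LH} bound the $\chi^2$ divergence between a permutation mixture and its i.i.d.\ counterpart. Lemma~\ref{lem:second} below combines the complex Gaussian argument of \cite{HN} with McCullagh's expansion of the permanent \cite{Mc}. Related determinantal and Gaussian-chaos limits of permanents appear in \cite{LH,HLP,DLP}. For our purpose these must be supplemented by a lower-tail estimate and by localization to rare events, which are Lemmas~\ref{lem:tail} and~\ref{lem:gauss}. Combining matrix scaling with the van der Waerden inequality is a known technique \cite{LSW,Ba}. The tilted form of the minimizer in \eqref{eq:D}, conjectured in \cite{CW}, is an instance of Csisz\'ar's theory of information projections \cite{Cs}, and we do not claim it as new.

Section~\ref{sec:form} sets up the problem and Section~\ref{sec:main} states the Neyman--Pearson results, which are proved in Sections~\ref{sec:exact} and~\ref{sec:exponent}. Section~\ref{sec:chernoff} treats Chernoff's regime. Section~\ref{sec:disc} shows what fails without the hypotheses, and Section~\ref{sec:concl} concludes.

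\section{Problem Formulation and Preliminaries}\label{sec:form}

\subsection{Problem Setup}

Let $P_k,Q_k$, $k\in[K]$, be distributions on a measurable space $\mathcal X$. Group $k$ has $n_k\ge1$ sensors. Put $\nu=(n_1,\dots,n_K)$ and $\alpha_k=n_k/n$. Let $\mathcal S_{n,\nu}$ be the set of the $\binom n\nu$ labelings $\sigma:[n]\to[K]$ that use each label $k$ exactly $n_k$ times. For an unknown $\sigma\in\mathcal S_{n,\nu}$,
\[
\mathcal H_0:\ X^n\sim\textstyle\prod_jP_{\sigma(j)},\qquad \mathcal H_1:\ X^n\sim\prod_jQ_{\sigma(j)}.
\]
A test $\phi:\mathcal X^n\to[0,1]$ gives the probability of deciding $\mathcal H_1$. Its type-I and type-II error probabilities, maximized over $\sigma$, are $\mathsf{P_F}$ and $\mathsf{P_M}$. For $0<\epsilon<1$, let $\beta_n(\epsilon)=\min\{\mathsf{P_M}:\mathsf{P_F}\le\epsilon\}$.

Let $\PP$ and $\QQ$ be the averages over $\sigma$ of the two product laws. As observed in \cite{CW}, averaging a test over permutations increases neither worst-case error. The problem is therefore the simple test of $\PP$ against $\QQ$, and the Neyman--Pearson lemma gives
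\begin{equation}\label{eq:NP}
\beta_n(\epsilon)=\max_{\tau\ge0}\Big\{\int\min(\tau\,d\PP,d\QQ)-\tau\epsilon\Big\}.
\end{equation}

\subsection{Notations}

\begin{itemize}
\item Logarithms are natural. $\Phi$ and $\varphi$ are the standard normal distribution function and density, and $Pf=\int f\,dP$.
\item The indices $k,l$ refer to groups and $i,j$ to sensors. We fix one labeling $\sigma_0$ and write $P_j$ for $P_{\sigma_0(j)}$, and likewise for other objects. The law of a symmetric statistic under $\PP$ may be computed with independent $X_j\sim P_j$.
\item $M=\sum_k\alpha_kP_k$ and $p_k=dP_k/dM$. The function $q_k$ is the density of the part of $Q_k$ that is absolutely continuous with respect to $M$. The singular parts live on an $M$-null set. Our Neyman--Pearson tests decide $\mathcal H_1$ if any observation falls in that set, which costs nothing.
\item $\cZ=\{\mu\in\mathbb R^K:\sum_k\alpha_k\mu_k=0\}$. For functions $w=(w_1,\dots,w_K)$, put $w^\mu=\sum_k\alpha_ke^{\mu_k}w_k$.
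\end{itemize}

\subsection{Permanents}

Define
\[
L_w(x^n)=\binom n\nu^{-1}\sum_{\sigma\in\mathcal S_{n,\nu}}\prod_jw_{\sigma(j)}(x_j)=\frac1{n!}\per[w_i(x_j)].
\]
Then $L_p$ and $L_q$ are the densities, with respect to $M^{\otimes n}$, of $\PP$ and of the absolutely continuous part of $\QQ$. Replacing $w_k$ by $e^{\mu_k}w_k$ with $\mu\in\cZ$ does not change $L_w$. For $w\ge0$ and any probability vector $a$, expanding the product on the right gives
\begin{equation}\label{eq:upper}
\binom n\nu\prod_ka_k^{n_k}\,L_w(x^n)\le\prod_j\sum_ka_kw_k(x_j).
\end{equation}
Lower bounds come from the van der Waerden inequality, proved by Egorychev and Falikman \cite{Eg,Fa}: \emph{a nonnegative $n\times n$ matrix whose rows and columns all sum to $n$ has permanent at least $n!$.} We use the following standard consequence.

\begin{lemma}[Fractional Labelings]\label{lem:vdw}
Let $w\ge0$. If $y_{jk}\ge0$, $\sum_ky_{jk}=1$ and $\sum_jy_{jk}=n_k$, then
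\[
-\log L_w(x^n)\le\sum_{j,k}y_{jk}\log\frac{y_{jk}}{\alpha_kw_k(x_j)}.
\]
\end{lemma}
\begin{IEEEproof}
By a limiting argument we may assume $w>0$. Sinkhorn's theorem \cite{Si} gives $w_i(x_j)=a_ib_jW_{ij}$, where $a_i,b_j>0$ and $W$ has all line sums $n$. The matrix $Y_{ij}=y_{j\sigma_0(i)}/\alpha_{\sigma_0(i)}$ also has all line sums $n$. Hence
\[
\log L_w\ge\sum_i\log a_i+\sum_j\log b_j=\frac1n\sum_{i,j}Y_{ij}\log\frac{w_i(x_j)}{W_{ij}}\ge\frac1n\sum_{i,j}Y_{ij}\log\frac{w_i(x_j)}{Y_{ij}},
\]
where the last step is the nonnegativity of relative entropy.
\end{IEEEproof}

\section{Main Results}\label{sec:main}

\subsection{The Tilted Distributions}

Call $\mu\in\cZ$ \emph{balancing} if $\log q^\mu\in L^1(M)$ and the functions $u_k=e^{\mu_k}q_k/q^\mu$ satisfy $Mu_k=1$ for all $k$. Then $U_k=u_kM$ is feasible in \eqref{eq:D}, and every feasible $U'$ satisfies
\[
\sum_k\alpha_kD(U'_k\|Q_k)=\sum_k\alpha_kD(U_k'\|U_k)-M\log q^\mu .
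\]
So $U$ is the minimizer and $D=-M\log q^\mu$. Define the \emph{score} $f=-\log q^\mu-D$ and $S=\sum_jf(X_j)$. Then $Mf=0$ and
\begin{equation}\label{eq:tilt}
L_q=e^{-nD-S}L_u .
\end{equation}
In the next definition $\mathcal X$, $K$ and all distributions may depend on $n$. So may the derived quantities such as $D$ and $f$.

\begin{definition}[Regularity]
A sequence of problems is \emph{regular} if a balancing vector exists for all large $n$, and the following hold for both $w=p$ and $w=u$, with $C$ and $m$ independent of $n$.
\begin{itemize}
\item[(R1)] $\max_kw_k\le H$ for a function $H$ with $MH^4\le C$.
\item[(R2)] The stochastic matrix $\Pi_{kl}=\alpha_lM(w_kw_l)$ satisfies $(\Pi^m)_{kl}\ge\alpha_l/C$ for all $k,l$.
\item[(R3)] $|\log q^\mu|^3$ is uniformly integrable under $M$.
\end{itemize}
\end{definition}
Proposition~\ref{prop:reg} gives sufficient conditions in terms of $P_k$ and $Q_k$ alone.

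On the finite-dimensional subspace of $L^2(M)$ spanned by $f$ and all $p_k-1$ and $u_k-1$, define the operators
\[
A=\sum_k\alpha_k(p_k-1)\otimes(p_k-1),\qquad B=\sum_k\alpha_k(u_k-1)\otimes(u_k-1).
\]
Their norms are less than one by (R2). Let $\cN_0=\cN(0,I-A)$ and $\cN_1=\cN(0,I-B)$. With $z=\Phi^{-1}(\epsilon)$, put
\[
V=\sum_k\alpha_k\Var_{P_k}f=\langle f,(I-A)f\rangle,\qquad \kappa=\sum_k\alpha_kP_k(f-P_kf)^3,\qquad t_n=z\sqrt{nV}+\frac{\kappa(z^2-1)}{6V}.
\]
Let $R=\log\frac{d\cN_0}{d\cN_1}(Z)$, where $Z$ has law $\cN_0$ conditioned on $\langle Z,f\rangle=z\sqrt V$. With $\tilde f=(I-A)f$, the second moment of $Z$ is $I-A+(z^2-1)\tilde f\otimes\tilde f/V$. Therefore
\begin{equation}\label{eq:ER}
\E R=D(\cN_0\|\cN_1)+\frac{z^2-1}{2}\Big(\frac{\langle\tilde f,(I-B)^{-1}\tilde f\rangle}{V}-1\Big).
\end{equation}

As for i.i.d.\ observations, the constant term depends on whether the score is lattice. We say that $f$ \emph{has span $h$} if two conditions hold. The first is that either $h=0$, or $h=h_n$ stays in a compact subset of $(0,\infty)$ and $f\in f_0+h\mathbb Z$ holds $M$-a.e.\ for some real $f_0$. The second is that, for every small $\delta>0$,
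\begin{equation}\label{eq:span}
\limsup_{n\to\infty}\ \sup\big\{|Me^{\ii\theta f}|:\ \delta\le\theta\le\min(1/\delta,\pi/h)\big\}<1 .
\end{equation}
Let $\omega_0\equiv1$. For $h>0$, let $\omega_h$ be the continuous $h$-periodic function equal to $h/2-x+he^x/(e^h-1)$ on $[0,h]$.

\subsection{Main Contributions}

\begin{theorem}[Exact Asymptotics]\label{thm:exact}
Consider a regular sequence of problems and fix $\epsilon\in(0,1)$.
\begin{enumerate}
\item If $\liminf V>0$, then
\begin{equation}\label{eq:third}
-\log\beta_n(\epsilon)=nD+\sqrt{nV}\,\Phi^{-1}(\epsilon)+\tfrac12\log n+O(1),
\end{equation}
and a threshold test on $S$ attains this expansion.
\item If in addition $f$ has span $h$, then
\[
\beta_n(\epsilon)=(1+o(1))\,\Gamma\,\frac{\varphi(z)}{\sqrt{nV}}\,e^{-nD-t_n},\qquad
\Gamma=\max_{v\in\mathbb R}e^{-v}\big(v-\E R+\E\,\omega_h(t_n+v-nf_0-R)\big).
\]
In the non-lattice case $h=0$, this reduces to $\Gamma=e^{-\E R}$ with $\E R$ given by \eqref{eq:ER}.
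\item If $f=0$, then $e^{nD}\beta_n(\epsilon)$ differs by $o(1)$ from the optimal type-II error probability for testing $\cN_0$ against $\cN_1$ at level $\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $K=1$ we have $A=B=0$ and $R=0$, and statement 2 is Strassen's formula. By statement 1, evaluating the permanents in the optimal test gains only a constant factor over adding $n$ scores. Statement 3 covers the case $\sum_k\alpha_kP_k=\sum_k\alpha_kQ_k$, in which anonymity reduces the exponent to zero.
\end{remark}

\begin{IEEEproof}[Sketch of proof]
By \eqref{eq:tilt}, the log-likelihood ratio is $nD+S+\log(L_p/L_u)$. We condition on $S$ lying in an interval of length one. We show that the last term then has a summable upper tail, and that near the threshold it is asymptotically distributed as $R$. Section~\ref{sec:exact} gives the details.
\end{IEEEproof}

Our second result needs no regularity. We speak of \emph{fixed groups} when $\mathcal X,K,P_k,Q_k$ do not depend on $n$ and $\alpha_k\to a_k>0$ for each $k$. For $J\subseteq[K]$, let $E_J=\{x:q_k(x)=0\text{ for all }k\notin J\}$. By Hall's marriage theorem,
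\[
\epsilon_n^*:=\PP(L_q>0)=\PP\Big(\#\{j:X_j\in E_J\}\le\sum_{k\in J}n_k\ \text{ for all }J\subseteq[K]\Big).
\]

\begin{theorem}[Exponent for Arbitrary Distributions]\label{thm:exponent}
For fixed groups on any measurable space, $\beta_n(\epsilon)=0$ if and only if $\epsilon\ge\epsilon_n^*$. For every $0<\epsilon<\liminf\epsilon_n^*$,
\[
\lim_{n\to\infty}-\frac1n\log\beta_n(\epsilon)=D_a\in[0,\infty].
\]
\end{theorem}

\begin{IEEEproof}[Sketch of proof]
Achievability follows from duality and \eqref{eq:upper}. For the converse, a feasible point of \eqref{eq:D} gives a fractional labeling with almost the right group sizes. Whenever $L_q>0$, a flow argument corrects the sizes at cost $o(n)$. See Section~\ref{sec:exponent}.
\end{IEEEproof}

Write $M_\infty=\sum_ka_kP_k$. By the law of large numbers, $\epsilon_n^*\to1$ under the strict Hall condition
\begin{equation}\label{eq:hall}
M_\infty(E_\emptyset)=0,\qquad M_\infty(E_J)<\sum_{k\in J}a_k\quad\text{for }\emptyset\ne J\ne[K].
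\end{equation}
This condition holds, for example, if $M_\infty\ll Q_k$ for all $k$.

\begin{proposition}\label{prop:reg}
Let $\bar q=\sum_k\alpha_kq_k$. Each of the following implies regularity.
\begin{enumerate}
\item The groups are fixed, \eqref{eq:hall} holds, $M|\log\bar q|^3<\infty$, and the graph joining $k$ to $l$ when $P_k\not\perp P_l$ is connected.
\item $K\le n$ is arbitrary, $|\log\bar q|^3$ is uniformly integrable under $M$, and $p_k\le Fp_l$ and $0<q_k\le Fq_l$ hold $M$-a.e.\ for all $k,l$, where $F$ is a function with $MF^4$ bounded in $n$.
\end{enumerate}
In case 1, $f$ converges uniformly to a function $f_\infty$. We have $\liminf V>0$ if $f_\infty\neq0$, and $f$ has span $0$ if $f_\infty$ is non-lattice.
\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Case 2 includes $n$ distinct sensors with $P_k=\cN(\theta_k,1)$, $Q_k=\cN(\theta_k',1)$ and arbitrary bounded means; take $F(x)=e^{C(1+|x|)}$. It also includes all finite-alphabet models whose probabilities are bounded below.

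\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Constants $c,C>0$ do not depend on $n$. Expectations and norms of functions of $X^n$ are taken under $M^{\otimes n}$ unless stated otherwise. The pair $(w,\Omega)$ stands for either $(p,A)$ or $(u,B)$. Note that $\sum_k\alpha_kw_k=1$ and $Mw_k=1$.

The nonzero eigenvalues of $\Omega$ are those of $\Pi$ restricted to $\cZ$. By (R2), $\Pi^m$ contracts the oscillation of a vector by the factor $1-1/C$. Together with (R1), this gives
\begin{equation}\label{eq:gap}
\tr\Omega\le C,\qquad\|\Omega\|\le1-c,\qquad\|(I-\Pi)^{-1}g\|_\infty\le C\|g\|_\infty\quad(g\in\cZ).
\end{equation}

Let $X'^n$ be obtained from $X^n$ by resampling each coordinate from $M$, independently with probability $1-\rho$. The noise operator $T_\rho F=\E[F(X'^n)\mid X^n]$ is self-adjoint. Put
\[
L^{(r)}=L_{1+r(w-1)}=\sum_{\ell=0}^nr^\ell L_{[\ell]}.
\]
Each term of $L_{[\ell]}$ is a product of centered functions of $\ell$ distinct coordinates. Hence the $L_{[\ell]}$ are orthogonal, and $L_w=T_\rho L^{(1/\rho)}$.

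\begin{lemma}[Second Moment]\label{lem:second}
There is a constant $r_0>1$ with $\|L^{(r_0)}\|_2\le C$. Moreover, $\E L_w^2=\det(I-\Omega^2)^{-1/2}+o(1)$.
\end{lemma}
\begin{IEEEproof}
Let $b_{ij}=M(w_iw_j)-1$. This $n\times n$ matrix is positive semidefinite, with bounded entries and zero line sums. The nonzero eigenvalues $\lambda_1,\lambda_2,\dots$ of $b/n$ are those of $\Omega$. Expanding the square gives $\E(L^{(r)})^2=\per[1+r^2b_{ij}]/n!$.

Let $\xi$ be a circular complex Gaussian vector with covariance $[1+r^2b_{ij}]$, and let $\mathsf e_0,\mathsf e_1,\dots$ be independent standard exponential variables. Wick's formula and the AM--GM inequality give, for $r^2\|\Omega\|<1$,
\[
\E(L^{(r)})^2=\frac{\E\prod_i|\xi_i|^2}{n!}\le\frac{\E(\mathsf e_0+r^2\sum_s\lambda_s\mathsf e_s)^n}{n!}=\sum_{m_1+m_2+\dots\le n}\ \prod_s(r^2\lambda_s)^{m_s}\le\det(I-r^2\Omega)^{-1}.
\]
By \eqref{eq:gap}, this proves the first claim. In particular $\|L_{[\ell]}\|_2\le Cr_0^{-\ell}$.

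For fixed $\ell$, comparing coefficients gives
\[
\E L_{[\ell]}^2=\frac{(n-\ell)!}{n!\,\ell!}\sum_{i_1,\dots,i_\ell\text{ distinct}}\ \sum_{j_1,\dots,j_\ell\text{ distinct}}b_{i_1j_1}\cdots b_{i_\ell j_\ell}.
\]
Remove the two distinctness constraints by M\"obius inversion over partitions $\pi,\pi'$ of $[\ell]$. A term vanishes if either partition has a singleton, because $b$ has zero line sums. Otherwise it contributes $O(n^{|\pi|+|\pi'|-\ell})$. So only pairs of perfect matchings survive. Such a pair contributes $\frac1{\ell!}\prod\tr\Omega^{\text{length}}+o(1)$, with the product over the cycles of $\pi\cup\pi'$.

By Wick's formula again, $\E L_{[\ell]}^2=\E\langle Y,Y'\rangle^\ell/\ell!+o(1)$ for independent $Y,Y'\sim\cN(0,\Omega)$. Now $\E e^{r\langle Y,Y'\rangle}=\det(I-r^2\Omega^2)^{-1/2}$ is bounded at $r=r_0$. Both series in $\ell$ thus have uniformly geometric tails, and summing proves the second claim.
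\end{IEEEproof}

A \emph{window} is an event $W=\{S\in I\}$, where $I$ is an interval of length at most one. Statements about windows assume $V\ge c$ and are uniform in $I$.

\begin{lemma}[Windows]\label{lem:window}
\begin{enumerate}
\item For $s\ge1$ and any $F$, we have $\E[|T_\rho F|^s\one_W]\le C((1-\rho)n)^{-1/2}\E|F|^s$. In particular, $\E[(L_w+L_w^2)\one_W]\le C/\sqrt n$.
\item Let $X^n$ have law $M^{\otimes n}$ or $\prod_jP_j$. Let $Y=\sum_jY_j$, where the $Y_j$ are centered Euclidean vectors and the pairs $(X_j,Y_j)$ are independent. Then $\Pr(W)\le C/\sqrt n$, and $\E[|Y|^s\one_W]\le Cn^{-1/2}\E|Y|^s$ for $1\le s\le4$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Suppose $N$ coordinates are resampled. Since $Mf^2\ge V\ge c$, the Berry--Esseen theorem bounds the conditional probability that the new sum lies in $I$ by $C/\sqrt{N+1}$. Averaging over the binomial variable $N$ gives $T_\rho\one_W\le C((1-\rho)n)^{-1/2}$. Now use $|T_\rho F|^s\le T_\rho|F|^s$ and self-adjointness. For the last claim take $F=L^{(r_0)}$ and $\rho=1/r_0$.

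2) By H\"older's inequality, $P_jf^2\le M(Hf^2)\le C$. We can therefore split $[n]$ into two sets, each carrying variance at least $cn$ of $S$. By Berry--Esseen, $W$ has probability at most $C/\sqrt n$ conditionally on the pairs in either set. Split $Y=Y'+Y''$ accordingly. Then $\E[|Y'|^s\one_W]\le Cn^{-1/2}\E|Y'|^s\le Cn^{-1/2}\E|Y|^s$, and the same holds for $Y''$.
\end{IEEEproof}

\begin{lemma}[Tail of the Correction]\label{lem:tail}
There is an event $\mathcal G$ with $\PP(\mathcal G^c)\le C/n$ such that, for all $y\ge0$,
\[
\PP(\mathcal G\cap W\cap\{L_p>e^yL_u\})\le Cn^{-1/2}(1+y)^{-2}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\widehat M$ be the empirical distribution of $X^n$. For a small constant $\delta$, let
\[
\mathcal G=\Big\{\max_{k,l}|(\widehat M-M)(u_ku_l)|\le\delta\Big\}.
\]
Choose a constant $b$ with $M(H^2\one_{H>b})\le\delta/8$. Apply Hoeffding's inequality to each of the at most $n^2$ bounded functions $u_ku_l\one_{H\le b}$. Apply Chebyshev's inequality to $H^2\one_{H>b}$, which dominates all the remainders. This gives $\PP(\mathcal G^c)\le C/n$.

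Equip $\mathbb R^K$ with the inner product weighted by $\alpha$. Put
\[
g_k=\widehat Mu_k-1,\qquad(\widehat N\gamma)_k=\sum_l\alpha_l\widehat M(u_ku_l)(\gamma_k-\gamma_l).
\]
Then $g\in\cZ$, and $\widehat N$ is a self-adjoint operator on $\cZ$. On $\mathcal G$ we have $\|g\|_\infty\le\delta$, and $\widehat N$ is within $2\delta$ of $I-\Pi$ in the $\ell^\infty$ operator norm. By \eqref{eq:gap}, $\widehat N^{-1}$ is bounded by $C$ in that norm if $\delta$ is small. Being self-adjoint, it is also bounded by $C$ in the Euclidean norm. So $\gamma=-\widehat N^{-1}g$ satisfies $\|\gamma\|_\infty\le1/2$ and $|\gamma|\le C|g|$.

Let $\bar\gamma(x)=\sum_l\alpha_lu_l(x)\gamma_l$, and define
\[
y_{jk}=\alpha_ku_k(X_j)\big(1+\gamma_k-\bar\gamma(X_j)\big)\ge0.
\]
Then $\sum_ky_{jk}=1$ and $\sum_jy_{jk}=n_k(1+g_k+(\widehat N\gamma)_k)=n_k$. Lemma~\ref{lem:vdw} and $\log(1+x)\le x$ give, on $\mathcal G$,
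\[
-\log L_u\le\sum_{j,k}\alpha_ku_k(X_j)\big(\gamma_k-\bar\gamma(X_j)\big)^2=n\langle\gamma,\widehat N\gamma\rangle\le C|\sqrt n\,g|^2 .
\]
Under $\prod_jP_j$, the vector $\sqrt n\,g=n^{-1/2}\sum_j(u(X_j)-P_ju)$ is a sum of independent centered vectors. Its fourth moment is bounded by (R1). Lemma~\ref{lem:window} and Markov's inequality now yield
\[
\PP(\mathcal G\cap W\cap\{-\log L_u>y/2\})\le Cn^{-1/2}(1+y)^{-2}.
\]
Finally, $\PP(W\cap\{L_p>e^{y/2}\})\le e^{-y/2}\E[L_p^2\one_W]\le Ce^{-y/2}/\sqrt n$.
\end{IEEEproof}

Summing Lemmas~\ref{lem:window} and~\ref{lem:tail} over consecutive windows gives, for all $t\in\mathbb R$ and $y\ge0$,
\begin{equation}\label{eq:tails}
\E[e^{t-S}L_u\one_{S>t+y}]\le\frac{Ce^{-y}}{\sqrt n},\qquad
\PP(S\le t-y,\ L_p>e^{t-S}L_u)\le\frac{C}{(1+y)\sqrt n}+\frac Cn .
\end{equation}

To find the constant term we choose coordinates. Let $e_1=f/\|f\|_2$. Let $e_2,e_3,\dots$ be orthonormal eigenvectors of the compression of $A+B$ to $f^\perp$, with eigenvalues $\vartheta_2\ge\vartheta_3\ge\cdots$. (If $f=0$, omit $e_1$.) By \eqref{eq:gap}, $\vartheta_s\le C/s$.

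Regard $A$ and $B$ as operators on $\ell^2$, padded with zeros. If $\pi_d$ projects onto the coordinates beyond $d$, the Hilbert--Schmidt norm satisfies
\[
\|\pi_d\Omega\|_{\rm HS}\le\|\pi_d\Omega^{1/2}\|\,\|\Omega^{1/2}\|_{\rm HS}\le C/\sqrt d.
\]
So every subsequence has a further subsequence along which $A$ and $B$ converge in this norm. It suffices to prove statements 2 and 3 along such subsequences, and we restrict to one.

Fix a small $\eta>0$. Choose $d$ so that the $d\times d$ corners $A_d,B_d$ of the limit operators are within $\eta$ of those operators in Hilbert--Schmidt norm. We may assume $\lim\vartheta_s>0$ for $2\le s\le d$, since both limits vanish on any other coordinate $s\ge2$. By Cauchy--Schwarz, $|\Omega e|\le H$ pointwise for every unit vector $e$. The eigenvalue equation then gives $|e_s|\le C_d(H+|f|)$ for $s\le d$. Thus $e=(e_1,\dots,e_d)$ has third moments bounded in $n$.

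Let $G=n^{-1/2}\sum_je(X_j)$. Let $\Lambda_w$ be the density of $\cN(0,I-\Omega_d)$ with respect to $\cN(0,I)$:
\[
\Lambda_w(g)=\det(I-\Omega_d)^{-1/2}e^{-|\Theta g|^2/2},\qquad\Theta^2=\Omega_d(I-\Omega_d)^{-1}.
\]
Below, $C$ depends on neither $d$ nor $\eta$.

\begin{lemma}[Gaussian Approximation]\label{lem:gauss}
We have $\limsup\|L_w-\Lambda_w(G)\|_2\le C\eta^{1/2}$. If $V\ge c$, then also
\[
\limsup_{n\to\infty}\ \sup_W\sqrt n\,\E\big[|L_w-\Lambda_w(G)|\one_W\big]\le C\eta^{1/4}.
\]
\end{lemma}
\begin{IEEEproof}
By Lyapunov's theorem, $G$ converges in law to $\cN(0,I)$ under $M^{\otimes n}$, and to $\cN(0,I-\Omega_d)$ under $\prod_j(w_jM)$. The function $\Lambda_w$ is bounded and continuous. Hence $\E\Lambda_w(G)^2$ and $\E[L_w\Lambda_w(G)]$ both tend to $\det(I-\Omega_d^2)^{-1/2}$. Under \eqref{eq:gap}, $\det(I-\Omega^2)^{-1/2}$ is Lipschitz in the Hilbert--Schmidt norm. So Lemma~\ref{lem:second} gives the first claim.

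For the second, write $\Lambda=\Lambda_w(G)$, take $1-\rho=\eta^{1/2}$, and decompose
\[
L_w-\Lambda=T_\rho(L^{(1/\rho)}-\Lambda)+(T_\rho\Lambda-\Lambda).
\]
The geometric decay of $\|L_{[\ell]}\|_2$ gives $\|L^{(1/\rho)}-L_w\|_2\le C(1-\rho)$. By the first part of Lemma~\ref{lem:window}, the first term contributes at most $C(1-\rho+\eta^{1/2})/\sqrt{1-\rho}\le C\eta^{1/4}$.

Let $G'$ be computed from the resampled vector $X'^n$. Then $|\Lambda_w(G')-\Lambda_w(G)|\le C|\Theta(G'-G)|$, and $\E|\Theta(G'-G)|^2=2(1-\rho)\tr\Theta^2\le C\eta^{1/2}$. The second part of Lemma~\ref{lem:window}, with $s=1$ and $Y=\Theta(G'-G)$, bounds the contribution of the second term by $C\eta^{1/4}$.
\end{IEEEproof}

We also need triangular-array forms of two classical limit theorems. Put $\pi_n=\varphi(z)/\sqrt{nV}$. Let $\chi(y)=\Pr(y+h\zeta\le0)$, where $\zeta$ is uniform on $[-\frac12,\frac12]$. Let $\mathfrak m$ be Lebesgue measure if $h=0$, and $h$ times counting measure on $nf_0+h\mathbb Z$ otherwise. Pass to a further subsequence along which $\|f\|_2$, $V$ and $h$ converge, and also $(t_n-nf_0)\bmod h$ in the lattice case.

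\begin{lemma}[Edgeworth and Local Limits]\label{lem:local}
Suppose $V\ge c$ and $f$ has span $h$. Let $t=t_n+v$ with $v$ fixed. Then
\begin{equation}\label{eq:edge}
\E_\PP\,\chi(S-t)=\epsilon+\pi_nv+o(n^{-1/2}).
\end{equation}
Let $g_1=z\sqrt V/\|f\|_2$ and $Z'\sim\cN(0,I_{d-1})$. For bounded continuous $\psi(y,g)$ with compact support in $y$,
\begin{equation}\label{eq:llt}
\E\psi(S-t,G)=\frac{\varphi(g_1)}{\|f\|_2\sqrt n}\int\E\psi\big(s-t,(g_1,Z')\big)\,\mathfrak m(ds)+o(n^{-1/2}).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\phi_j$ be the characteristic function of $f-P_jf$ under $P_j$. Since $P_jf^2\le C$, we have $|\phi_j(\theta)-1|\le C\theta^2$. With (R3), this gives
\[
\frac1n\sum_j\log\phi_j(\theta)=-\frac{V\theta^2}2-\frac{\ii\kappa\theta^3}6+o(|\theta|^3)\quad\text{as }\theta\to0,\text{ uniformly in }n.
\]
The bound $\|A\|\le1-c$ says that $\sum_k\alpha_k\Var_{P_k}\ge c\Var_M$. Applied to $e^{\ii\theta f}$, it gives
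\[
\prod_j|\phi_j(\theta)|^2\le\exp\big(-cn(1-|Me^{\ii\theta f}|^2)\big).
\]
Now apply Esseen's smoothing inequality to $S+h\zeta$, as in \cite[Sec.~XVI.4]{Fe}, over frequencies $|\theta|\le b$ with $b$ a large constant. Near zero, the first display gives the one-term Edgeworth approximation with error $o(n^{-1/2})$. If $h>0$, a neighborhood of a nonzero multiple of $2\pi/h$ contributes $O(1/n)$, because the characteristic function of $h\zeta$ vanishes at that point. The remaining frequencies contribute an exponentially small amount by \eqref{eq:span}. The smoothing error is $C/(b\sqrt n)$, and $b$ is arbitrary. Thus, uniformly in $x$,
\[
\PP(S+h\zeta\le x\sqrt{nV})=\Phi(x)+\frac{\kappa(1-x^2)\varphi(x)}{6V^{3/2}\sqrt n}+o(n^{-1/2}).
\]
Taking $x=t/\sqrt{nV}$ gives \eqref{eq:edge}.

For \eqref{eq:llt} with $h=0$, take $k(y)=\int\hat k(\theta)e^{\ii\theta y}d\theta$ integrable, with $\hat k$ continuous and compactly supported. Then
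\[
\sqrt n\,\E\big[k(S-t)e^{\ii\langle\xi,G\rangle}\big]=\int\hat k(\theta/\sqrt n)\,e^{-\ii\theta t/\sqrt n}\big(Me^{\ii(\theta f+\langle\xi,e\rangle)/\sqrt n}\big)^n d\theta .
\]
For $|\theta|\le\delta\sqrt n$, the bounded third moments of $e$ give pointwise convergence to the Gaussian integrand, with a dominating function $C_\xi e^{-c\theta^2}$. The rest is exponentially small by \eqref{eq:span}. This proves \eqref{eq:llt} for $\psi=k(y)e^{\ii\langle\xi,g\rangle}$. Apply it to the functions $k(y)e^{\ii\xi_0y}$, $\xi_0\in\mathbb R$, for one strictly positive $k$. L\'evy's continuity theorem then gives \eqref{eq:llt} in general. For $h>0$, use the same argument at each lattice point, with Fourier inversion over $|\theta|\le\pi\sqrt n/h$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:exact}]
By \eqref{eq:NP} and \eqref{eq:tilt},
\begin{equation}\label{eq:dual}
e^{nD}\beta_n(\epsilon)=\sup_te^{-t}\big(J(t)-\epsilon\big),\qquad J(t)=\E\min(L_p,e^{t-S}L_u).
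\end{equation}

\ppart{Part 1 (Achievability)}
Decide $\mathcal H_0$ when $S>t=z\sqrt{nV}-C_1$. By Berry--Esseen, $\mathsf{P_F}\le\epsilon$ for a large constant $C_1$ and all large $n$. By \eqref{eq:tilt} and \eqref{eq:tails}, $\mathsf{P_M}\le Ce^{-nD-t}/\sqrt n$.

\ppart{Part 2 (Converse)}
By \eqref{eq:tails} and Berry--Esseen,
\[
J(t)\ge\PP(L_p\le e^{t-S}L_u)\ge\PP(S\le t)-\frac C{\sqrt n}\ge\Phi\Big(\frac t{\sqrt{nV}}\Big)-\frac{C'}{\sqrt n}.
\]
For $t=z\sqrt{nV}+C_2$ with $C_2$ large, this exceeds $\epsilon+n^{-1/2}$. Now \eqref{eq:dual} completes the proof of statement 1.

\ppart{Part 3 (The constant)}
Let $t=t_n+v$ with $v$ fixed. By \eqref{eq:edge},
\[
J(t)-\epsilon=\pi_nv+\E\big[\min(L_p,e^{t-S}L_u)-L_p\chi(S-t)\big]+o(n^{-1/2}).
\]
Fix a large $y_0$. By \eqref{eq:tails}, inserting a continuous cutoff to $|S-t|\le y_0$ changes the expectation by $O(1/(y_0\sqrt n))+O(1/n)$. By Lemma~\ref{lem:gauss}, we may then replace $L_p,L_u$ by $\Lambda_p(G),\Lambda_u(G)$, with error at most $C_{y_0}\eta^{1/4}/\sqrt n$. Next apply \eqref{eq:llt}. When $h=0$, the jump of $\chi$ lies in a null set of the limit measure and is harmless.

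The measure $\varphi(g_1)\Lambda_p(g_1,g')\Pr(Z'\in dg')$ is the section at $g_1$ of the density of $\cN(0,I-A_d)$. Its mass is $\|f\|_2\varphi(z)/\sqrt V+o(1)$, since $1-A_{11}=V/\|f\|_2^2$. The main term is therefore the cut-off version of
\begin{equation}\label{eq:integral}
\pi_n\,\E\int\big[\min(1,e^{t-s-R_d})-\chi(s-t)\big]\,\mathfrak m(ds),
\end{equation}
where $R_d$ is defined like $R$, but from $A_d$ and $B_d$.

To compare $R_d$ with $R$, realize the conditioned Gaussian $Z$ as an affine image of a standard normal sequence, with coefficients Lipschitz in $A$. Then $R-\E R$ is a centered quadratic form in $Z$ with matrix $\frac12((I-B)^{-1}-(I-A)^{-1})$. Under \eqref{eq:gap}, this matrix and the mean \eqref{eq:ER} are Lipschitz in $(A,B)$ for the Hilbert--Schmidt norm. Hence $\|R\|_2\le C$ and $\limsup\|R-R_d\|_2\le C\eta$. So we may replace $R_d$ by $R$, with error at most $C_{y_0}\eta/\sqrt n$.

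For $|s-t|>h$, the resulting integrand is at most $e^{-|s-t|/2}+\one\{|R|>|s-t|/2\}$ in absolute value. Removing the cutoff thus costs $O(1/(y_0\sqrt n))$. An elementary integration for $h=0$, or a geometric sum for $h>0$, gives
\[
\int\big[\min(1,e^{t-s-R})-\chi(s-t)\big]\,\mathfrak m(ds)=\omega_h(t-nf_0-R)-R.
\]
Let $n\to\infty$, then $\eta\to0$, then $y_0\to\infty$. We obtain
\begin{equation}\label{eq:J}
e^{-v}\,\frac{J(t_n+v)-\epsilon}{\pi_n}=e^{-v}\big(v-\E R+\E\,\omega_h(t_n+v-nf_0-R)\big)+o(1).
\end{equation}
Along a further subsequence $R$ converges in law, and the main term on the right converges locally uniformly in $v$. That term equals $e^{-v}(v+O(1))$, so its maximum is bounded below by a positive constant and is attained in a fixed compact set. By \eqref{eq:NP}, the left side is concave in $e^{-v}$. Pointwise convergence therefore implies convergence of the maxima. With \eqref{eq:dual}, this proves statement 2. For $h=0$ the maximum is attained at $v=\E R$.

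\ppart{Part 4 (Zero score)}
If $f=0$, then $e^{nD}\beta_n(\epsilon)=\max_{0\le\tau\le1/\epsilon}\{\E\min(\tau L_p,L_u)-\tau\epsilon\}$. Use the first claim of Lemma~\ref{lem:gauss} and the central limit theorem for $G$. Up to $O(\eta^{1/2})+o(1)$, the maximum equals the same expression for the pair $\cN(0,I-A_d)$, $\cN(0,I-B_d)$. After padding with independent standard normal coordinates, Pinsker's inequality puts these laws within $O(\eta)+o(1)$ of $\cN_0$ and $\cN_1$ in total variation. Letting $\eta\to0$ proves statement 3.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:exponent}}\label{sec:exponent}

A test has $\mathsf{P_M}=0$ exactly when it equals one $\QQ$-almost everywhere. The least type-I error of such a test is $\epsilon_n^*$, which proves the first assertion.

In the rest of this section we define $M$, $p_k$, $q_k$, $q^\mu$ and $\cZ$ with the limiting proportions $a$ in place of $\alpha$. This does not change any null set. Note that $\binom n\nu\prod_ka_k^{n_k}=e^{-o(n)}$.

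\ppart{Part 1 (Achievability)}
The set $\mathcal U=\{u\ge0:\sum_ka_ku_k=1\}$ is convex and weakly compact in $L^2(M)^K$. The functional $\mathcal E(u)=\sum_ka_kM(u_k\log(u_k/q_k))$ is convex on $\mathcal U$, and lower semicontinuous by Fatou's lemma. Its minimum subject to $Mu_k=1$ for all $k$ is $D_a$. The minimax theorem, followed by pointwise minimization over $u$, gives
\[
D_a=\sup_{\mu\in\cZ}\min_{u\in\mathcal U}\Big\{\mathcal E(u)-\sum_ka_k\mu_kMu_k\Big\}=\sup_{\mu\in\cZ}\{-M\log q^\mu\}.
\]
Given $r<D_a$, choose $\mu$ with $-M\log q^\mu>r$. Decide $\mathcal H_0$ when $\prod_jq^\mu(X_j)\le e^{-nr}$. The positive part of $\log q^\mu$ is integrable, so $\mathsf{P_F}\to0$ by the law of large numbers. By \eqref{eq:upper} and $\sum_kn_k\mu_k=o(n)$, we have $L_q\le e^{o(n)}\prod_jq^\mu(X_j)$. Hence $\mathsf{P_M}\le e^{-nr+o(n)}$.

\ppart{Part 2 (Converse)}
Assume $D_a<\infty$, and let $u$ attain it. Put $y_{jk}=a_ku_k(X_j)$. By the law of large numbers under $\PP$,
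\begin{equation}\label{eq:lln}
\sum_jy_{jk}=n_k+o_P(n),\qquad\sum_{j,k}y_{jk}\log\frac{y_{jk}}{\alpha_kq_k(X_j)}=nD_a+o_P(n).
\end{equation}
Call $(k,l)$ an \emph{arc} if $M(u_kq_l>0)>0$. There is $\eta>0$ such that, for every arc, the set
\[
B_{kl}=\{a_ku_k\ge\eta,\ q_l\ge\eta,\ q_k\le1/\eta\}
\]
has positive $M$-measure. With probability tending to one, each of these sets contains at least $cn$ observations.

Suppose $L_q>0$. Then some $\sigma\in\mathcal S_{n,\nu}$ has $q_{\sigma(j)}(X_j)>0$ for all $j$. Define a flow on $[K]$ by sending the amount $\sum_{j:\sigma(j)=l}y_{jk}$ from $k$ to $l$. Almost surely it uses only arcs. Its net outflow at $k$ is $\sum_jy_{jk}-n_k$. Cancel all cycles and loops. The remaining flow has the same net outflows and is a sum of paths from sources to sinks. By \eqref{eq:lln}, it carries $o_P(n)$ on each arc.

For each arc $(k,l)$, transfer this amount from column $k$ to column $l$ of $y$, spread evenly over the rows with $X_j\in B_{kl}$. Every entry changes by $o_P(1)$, uniformly, and only entries of size at least $\eta$ lose mass. So with probability tending to one, the result is a fractional labeling with column sums exactly $n_k$.

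The cost in \eqref{eq:lln} increases by at most $o_P(n)$. Indeed, $y\log y$ is uniformly continuous on $[0,1]$, and $q_k/q_l\le\eta^{-2}$ on $B_{kl}$. Lemma~\ref{lem:vdw} gives $-\log L_q\le nD_a+o_P(n)$ on $\{L_q>0\}$. Also $L_p\le e^{o(n)}$ by \eqref{eq:upper}.

Thus, for every $\delta>0$, the event $\{L_q\ge e^{-n(D_a+\delta)}L_p\}$ has $\PP$-probability at least $\epsilon_n^*-o(1)$. By \eqref{eq:NP},
\[
\beta_n(\epsilon)\ge e^{-n(D_a+\delta)}\big(\epsilon_n^*-\epsilon-o(1)\big),
\]
which completes the proof.\hfill$\blacksquare$

\section{Sharp Bounds in Chernoff's Regime}\label{sec:chernoff}

We turn to the Bayesian error $\mathsf{P_e}=\min_\phi(\pi_0\mathsf{P_F}+\pi_1\mathsf{P_M})$, with fixed positive priors. Call two $K$-tuples of distributions $U^0,U^1$ \emph{admissible} if $\sum_k\alpha_kU_k^0=\sum_k\alpha_kU_k^1$. Their costs are $E_0=\sum_k\alpha_kD(U_k^0\|P_k)$ and $E_1=\sum_k\alpha_kD(U_k^1\|Q_k)$. For $0<s<1$, define
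\[
\mathsf C_s=\inf_{\text{admissible}}\{sE_0+(1-s)E_1\},\qquad c_\nu=\binom n\nu\prod_k\alpha_k^{n_k}.
\]
The bounds $(m/e)^m\le m!\le e\sqrt m(m/e)^m$ give $\log(1/c_\nu)\le K+\frac K2\log\frac nK$. This is $o(n)$ when $K=o(n)$.

\subsection{A Single-Letter Bound for Every $n$}

\begin{theorem}[Chernoff Coefficient]\label{thm:sharp}
For every alphabet, every $\nu$, all distributions and all $0<s<1$,
\[
c_\nu\,e^{-n\mathsf C_s}\le\int(d\PP)^s(d\QQ)^{1-s}\le e^{-n\mathsf C_s}.
\]
For every $\nu$ and $s$, each bound is attained by a problem with $\mathsf C_s<\infty$.
\end{theorem}

The key fact is that two permutation mixtures with the same average must overlap.

\begin{lemma}[Overlap]\label{lem:overlap}
If $U^0,U^1$ are admissible, their permutation mixtures satisfy $\int\min(d\mathbb U^0,d\mathbb U^1)\ge c_\nu$.
\end{lemma}
\begin{IEEEproof}
Let $T$ be the common average, and let $u^0,u^1$ be the densities with respect to $T$. By \eqref{eq:upper}, both $L_{u^0}$ and $L_{u^1}$ are at most $1/c_\nu$. So $\min(L_{u^0},L_{u^1})\ge c_\nu L_{u^0}L_{u^1}$. The matrix $[T(u_i^0u_j^1)]$ has all line sums $n$. By the van der Waerden inequality,
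\[
\int L_{u^0}L_{u^1}\,dT^{\otimes n}=\frac1{n!}\per[T(u_i^0u_j^1)]\ge1 ,
\]
and the lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sharp}]
In this proof $p_k,q_k\le2K$ are densities with respect to the average $M_*$ of all $P_k$ and $Q_k$. Define $\mathsf C'$ by
\[
e^{-\mathsf C'}=\inf_{\lambda,\mu\in\cZ}\int(p^\lambda)^s(q^\mu)^{1-s}\,dM_*.
\]
For an admissible pair with average $T$, the log-sum inequality gives $E_0\ge D(T\|p^\lambda M_*)$ and $E_1\ge D(T\|q^\mu M_*)$. By Jensen's inequality, $\mathsf C_s\ge\mathsf C'$.

\ppart{Part 1 (Positive densities)}
Add $\delta>0$ to every $p_k$ and $q_k$, without renormalizing. The integral above is now coercive on $\cZ^2$, so it has a minimizer $(\lambda,\mu)$, with value $e^{-\mathsf C'(\delta)}$. Put
\[
T=e^{\mathsf C'(\delta)}(p^\lambda)^s(q^\mu)^{1-s}M_*,\qquad u_k^0=e^{\lambda_k}p_k/p^\lambda,\qquad u_k^1=e^{\mu_k}q_k/q^\mu.
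\]
Stationarity says that $Tu_k^0=Tu_k^1=1$ for all $k$. So $U_k^0=u_k^0T$ and $U_k^1=u_k^1T$ are admissible. Substitution shows that their cost $sE_0+(1-s)E_1$, relative to the perturbed measures, is $\mathsf C'(\delta)$. Moreover,
\[
\int L_p^sL_q^{1-s}\,dM_*^{\otimes n}=e^{-n\mathsf C'(\delta)}\int L_{u^0}^sL_{u^1}^{1-s}\,dT^{\otimes n}.
\]
The last integral lies in $[c_\nu,1]$, by Lemma~\ref{lem:overlap} and H\"older's inequality.

\ppart{Part 2 (Removing the perturbation)}
As $\delta\downarrow0$, we have $\mathsf C'(\delta)\uparrow\mathsf C'$, because infima commute. By dominated convergence, both bounds hold with $\mathsf C'$ in place of $\mathsf C_s$.

Suppose $\mathsf C'<\infty$. Then the measures $U_k^0,U_k^1$ of Part 1 have bounded relative entropy with respect to $M_*$. Their densities are uniformly integrable, so they converge weakly in $L^1(M_*)$ along a sequence $\delta\to0$. The limit is admissible, and its cost is at most $\mathsf C'$ by lower semicontinuity of relative entropy. Hence $\mathsf C_s=\mathsf C'$.

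\ppart{Part 3 (Sharpness)}
The upper bound is attained when $P_k$ and $Q_k$ do not depend on $k$. For the lower bound, take $\mathcal X=[K]^2$, $P_k=\delta_k\otimes\alpha$ and $Q_k=\alpha\otimes\delta_k$. Then $\mathsf C_s=0$. The laws $\PP$ and $\QQ$ are $(\alpha\otimes\alpha)^{\otimes n}$ conditioned on two independent events, each of probability $c_\nu$. The integral therefore equals $c_\nu$.
\end{IEEEproof}

\subsection{The Bayesian Exponent}

\begin{theorem}[Chernoff Exponent]\label{thm:chernoff}
Fix $\eta>0$. Consider any sequence of problems with $K=o(n)$ in which each overlap $\int\min(dP_k,dQ_l)$ is either zero or at least $\eta$. Let $\mathsf C^*=\sup_{0<s<1}\mathsf C_s$. Then $\mathsf{P_e}=0$ if $\mathsf C^*=\infty$, and otherwise
\[
-\frac1n\log\mathsf{P_e}=\mathsf C^*+o(1).
\]
\end{theorem}
The overlap condition holds automatically when the distributions do not depend on $n$.

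\begin{IEEEproof}
\ppart{Part 1 (Achievability)}
By Theorem~\ref{thm:sharp}, $\mathsf{P_e}\le\int\min(d\PP,d\QQ)\le e^{-n\mathsf C^*}$.

\ppart{Part 2 (Converse)}
Let $\mathsf C^*<\infty$ and fix $\zeta\in(0,1)$. The costs are convex, so the minimax theorem gives an admissible pair with $E_0,E_1\le\mathsf C^*+\zeta$. In the notation of Lemma~\ref{lem:overlap}, put $T_{kl}=\alpha_k\alpha_lu_k^0u_l^1T$. Then $\sum_lT_{kl}=\alpha_kU_k^0$ and $\sum_kT_{kl}=\alpha_lU_l^1$.

If $T_{kl}\ne0$, then $P_k\not\perp Q_l$. The normalization $N_{kl}$ of $\min(P_k,Q_l)$ is then at most $P_k/\eta$ and at most $Q_l/\eta$. Replacing any part of $T_{kl}$ by an equal mass of $N_{kl}$ produces another admissible pair. Replacing everything shows that $\mathsf C^*\le\log(1/\eta)$.

Now replace only the part where $dU_k^0/dP_k>b$ or $dU_l^1/dQ_l>b$. By Markov's inequality its total mass is $\delta\le2(\mathsf C^*+2)/\log b$. Let $h_2$ be the binary entropy function. The relative entropy of a two-component mixture with weights $t,1-t$ is at most the weighted average of the two relative entropies, and at least that average minus $h_2(t)$. Hence each cost increases by at most $h_2(\delta)+\delta\log(1/\eta)$. This is at most $\zeta$ for a suitable $b=b(\eta,\zeta)$.

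The new pair has costs at most $\mathsf C^*+2\zeta$ and likelihood ratios at most $b+1/\eta$. So $\log(dU_j^0/dP_j)$ is bounded above and has bounded second moment under $U_j^0$. By the one-sided Bernstein inequality, the sum of these variables exceeds $n(\mathsf C^*+3\zeta)$ with probability at most $e^{-cn}$, where $c=c(\eta,\zeta)>0$. The same holds for $U^1$. For every symmetric test, Lemma~\ref{lem:overlap} and a change of measure give
\[
c_\nu\le\mathbb U^0\phi+\mathbb U^1(1-\phi)\le e^{n(\mathsf C^*+3\zeta)}(\mathsf{P_F}+\mathsf{P_M})+2e^{-cn}.
\]
Since $c_\nu=e^{-o(n)}$ and $\zeta$ is arbitrary, the converse follows.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

One might hope that \eqref{eq:third} holds under moment assumptions on the score alone, as it does for i.i.d.\ observations. The first three examples show that each of its three terms can then be wrong.

\begin{example}[First order, without (R1)]
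Let $K=n$. Let $Q_k=Q$ be uniform on $[n]$, and $P_k=\frac12\delta_k+\frac12Q$. Append to each observation an independent bit, which is $\mathrm{Ber}(1/2)$ under $\mathcal H_0$ and $\mathrm{Ber}(1/3)$ under $\mathcal H_1$. Then (R2) and (R3) hold, $V>0$, and $D$ is the divergence of the bit alone. The expected fraction of unobserved symbols of $[n]$ tends to $e^{-1/2}/2$ under $\mathcal H_0$ and to $e^{-1}$ under $\mathcal H_1$. By the bounded differences inequality, using this statistic as well gives an exponent strictly larger than $D$.
\end{example}

\begin{example}[Second order, without a balancing vector]
Let $n_1=n_2=n/2$, $P_1=P_2=Q_2=\mathrm{Ber}(1/2)$ and $Q_1=\delta_0$. Then $D=\frac12\log2$. At most $n/2$ ones can occur under $\mathcal H_1$, so $\epsilon_n^*\to1/2$. For $\epsilon>1/2$ we therefore have $\beta_n(\epsilon)=0$ for all large $n$, although $D$ is finite.

For $\epsilon<1/2$, the optimal test thresholds the number of ones at $n/2-m$, where $m\sim|z|\sqrt n/2$. Then $\beta_n(\epsilon)=n^{O(1)}2^{-n/2}\binom{n/2}{m}$, and
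\[
-\log\beta_n(\epsilon)=nD+\big(\tfrac z4+o(1)\big)\sqrt n\log n .
\]
\end{example}

\begin{example}[Third order, without (R2)]
Take fixed groups on a finite alphabet, with $Q_k=Q$ uniform. Let the $P_k$ have disjoint supports and be non-uniform on them. The null laws of different labelings are then mutually singular. So $\beta_n(\epsilon)$ is $\binom n\nu$ times the optimal error with known labels. The labeled expansion \cite{St,Mo} and Stirling's formula give \eqref{eq:third} with $\frac K2\log n$ in place of $\frac12\log n$.
\end{example}

\begin{example}[The range $K=o(n)$]
Fix $m$. Take $n/(2m)$ copies, on disjoint alphabets, of the extremal example of Theorem~\ref{thm:sharp} with $\nu=(m,m)$. Then $K=n/m$, $\eta=1/2$ and $\mathsf C^*=0$, but $\mathsf{P_e}\le c_{(m,m)}^{n/(2m)}$ decays exponentially. So Theorem~\ref{thm:chernoff} does not extend to $K\le\delta n$ for any $\delta>0$.
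\end{example}

\section{Conclusion}\label{sec:conclusion}

In regular problems, anonymous detection is governed by one additive score, up to a constant factor in the error probability. That factor is determined by two Gaussian laws whose covariances record the heterogeneity under the null and under the tilted alternative. For fixed groups the exponent needs no regularity, and the bounds on the Chernoff coefficient need no assumption at all.

Some questions remain. We do not claim that the fourth moment in (R1) is the weakest possible condition. For scores that approach a lattice without lying on one, we prove \eqref{eq:third} but do not identify the constant. We have also not determined the general second-order term when \eqref{eq:hall} holds with equality for some $J$.

\appendices
\section{Proof of Proposition~\ref{prop:reg}}

\ppart{Part 1 (Existence of a balancing vector)}
On $\mathbb R^K$ modulo constant vectors, consider
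\[
\Psi(\mu)=M\log(q^\mu/\bar q)-\sum_k\alpha_k\mu_k.
\]
This function is finite, smooth and convex, with $\partial_k\Psi=\alpha_k(Mu_k-1)$. With $J(x)=\{k:\mu_k\le x\}$,
\[
\lim_{t\to\infty}\frac{\Psi(t\mu)}t=M\Big(\max_{k:q_k>0}\mu_k\Big)-\sum_k\alpha_k\mu_k=\int_{\mathbb R}\Big(\sum_{k\in J(x)}\alpha_k-M(E_{J(x)})\Big)dx .
\]
Suppose the strict Hall condition holds for $(\alpha,M)$. Then this limit is positive for every nonconstant $\mu$. So $\Psi$ is coercive, and a minimizer, normalized to lie in $\cZ$, is balancing. The condition holds for large $n$ in case 1 and for all $n$ in case 2.

\ppart{Part 2 (Fixed groups)}
The graph joining $k$ to $l$ when $M(q_kq_l>0)>0$ is connected. Otherwise some nonempty proper $J$ would have $M_\infty(E_J)+M_\infty(E_{J^c})=1$, contrary to \eqref{eq:hall}. The Hessian form of $\Psi$ is $\frac12\sum_{k,l}\alpha_k\alpha_lM(u_ku_l)(\gamma_k-\gamma_l)^2$. Hence $\Psi$ is strictly convex modulo constants, and so is its analogue with the proportions $a$.

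As $n\to\infty$, $dM/dM_\infty\to1$ uniformly and $\Psi$ converges locally uniformly to that analogue. So the balancing vectors converge, and $\log q^\mu$ converges uniformly. This gives (R3) and the convergence of $f$.

Condition (R1) holds with $H=1/\min_k\alpha_k$. For both $p$ and $u$, the matrix $\Pi$ converges to an irreducible stochastic matrix with positive diagonal. This gives (R2) with $m=K$. The claims on $V$ and on the span follow from $V\ge c\,Mf^2$ and the locally uniform convergence of $Me^{\ii\theta f}$.

\ppart{Part 3 (Arbitrarily many groups)}
Put $r_k=e^{\mu_k}/\sum_l\alpha_le^{\mu_l}$. The hypothesis gives $r_k/F\le u_k\le r_kF$. Integrating and using Jensen's inequality yields $1/MF\le r_k\le MF$. Therefore $1/(CF)\le u_k\le CF$, and the same bounds hold for $p_k$.

This gives (R1). It also gives $M(w_kw_l)\ge c\,MF^{-2}\ge c/MF^2$, which is (R2) with $m=1$. Finally, the differences $\mu_k-\mu_l$ are bounded and $\mu\in\cZ$, so $\mu$ is bounded. Hence $|\log q^\mu-\log\bar q|\le C$, and (R3) follows.\hfill$\blacksquare$

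\end{document}
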